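\documentclass[11pt, a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Short proofs of two theorems on the dimension of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl, Kupavskii and Swanepoel proved that a graph can be placed in $\R^d$ with all edges of length $1$ if its maximum degree is $d$ (unless $d=3$ and it contains $K_{3,3}$), and also if $d>3$ and it has fewer than $\binom{d+2}{2}$ edges.
We give simpler proofs of both theorems.
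The first is obtained from a single extremal vertex partition, which works for even and odd $d$ alike.
The second is obtained by counting edges in the complement, without induction on $d$.
The same count gives a sharp form of the corresponding result for the sphere of radius $1/\sqrt2$.
\end{abstract}

\section{Introduction}

\begin{definition}
A \emph{realization} of a finite graph $G$ in a set $X\subseteq\R^d$ is an injective map $V(G)\to X$ that sends the ends of each edge to points at distance $1$. Non-adjacent vertices may be at distance $1$ as well. We identify vertices with their images.
We write $\Sph^{d-1}$ for the sphere of radius $1/\sqrt2$ about the origin $o$ of $\R^d$. Two of its points are at distance $1$ exactly when they are orthogonal.
\end{definition}

The least $d$ for which $G$ is realizable in $\R^d$ is the \emph{dimension} of $G$, a parameter that goes back to Erd\H{o}s, Harary and Tutte \cite{EHT65}.
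Erd\H{o}s and Simonovits \cite{ES80} bounded it by the maximum degree plus $2$.
Frankl, Kupavskii and Swanepoel \cite{FKS20} removed the additive term. Theirs is the first of the two main theorems that we reprove.

\begin{theorem}[\cite{FKS20}]\label{degree}
Let $d\geq1$ and let $G$ have maximum degree at most $d$. If $d=3$, assume that $G$ does not contain $K_{3,3}$. Then $G$ is realizable in $\R^d$.
\end{theorem}

The exception is needed, since three distinct unit spheres in $\R^3$ share at most two points.
Along the way we recover the following statement, whose first assertion is also from \cite{FKS20}.

\begin{proposition}\label{degree sphere}
For $d\geq2$, a graph of maximum degree at most $d-1$ is realizable on $\Sph^{d-1}$. If $d$ is even, the realization can be chosen without antipodal pairs.
\end{proposition}

\begin{definition}
We write $f(d)$ for the minimum number of edges of a graph that has no realization in $\R^d$.
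\end{definition}

The graph $K_{d+2}$ gives $f(d)\leq\binom{d+2}{2}$, and Erd\H{o}s and Simonovits \cite{ES80} asked whether equality holds for $d>3$.
House \cite{Hou13} found that $f(3)=9$, and Chaffee and Noble \cite{CN16,CN17} settled $d=4$ and $d=5$.
The second main theorem of \cite{FKS20} answers the question in full.
Here $K_{d+2}-K_3$ is $K_{d+2}$ with the edges of a triangle deleted.

\begin{theorem}[\cite{FKS20}]\label{edges}
For $d>3$, every graph with fewer than $\binom{d+2}{2}$ edges is realizable in $\R^d$. If it contains neither $K_{d+1}$ nor $K_{d+2}-K_3$, it is realizable on $\Sph^{d-1}$.
\end{theorem}

Our argument proves the spherical part with a larger bound, which is sharp for every $d>3$.

\begin{proposition}\label{edges sphere}
For $d>3$, a graph with fewer than $\binom{d+3}{2}-6=\binom{d+2}{2}+d-4$ edges that contains neither $K_{d+1}$ nor $K_{d+2}-K_3$ is realizable on $\Sph^{d-1}$.
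\end{proposition}

The only earlier proofs of Theorems~\ref{degree} and~\ref{edges} known to us are those of \cite{FKS20}, and we keep their geometric framework.
For Theorem~\ref{degree}, this means putting most vertices on mutually orthogonal circles and at most one $2$-sphere, and an independent set off $\Sph^{d-1}$.
In \cite{FKS20} the cases $d=3$, $d$ even and $d\geq5$ odd have separate constructions. The odd cases use the random orthogonal representations of Lov\'asz, Saks and Schrijver \cite{LSS89,LSS00}, and for odd $d\geq5$ a further long argument resolves conflicts caused by $4$-cycles.
We choose the partition so that these conflicts never arise, and then a greedy placement suffices.
The partition is in the spirit of Lov\'asz \cite{Lov66}. The function that it maximizes is adapted from Favaron's function $k|D|-e(D)$ \cite{Fav85}, with $k$ lowered by $1/3$.

For Theorem~\ref{edges}, the deletion of vertices of small degree, the use of the cross-polytope, and the idea of placing one vertex of a clique off the sphere all come from \cite{FKS20}.
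We replace their induction on $d$, and the case analysis in its inductive step, by one edge count.
The only result that we use without proof is the Tutte--Berge formula, and it is needed only for Theorem~\ref{edges} and Proposition~\ref{edges sphere}.

\section{Maximum degree}

We write $e(G)$ for the number of edges of $G$, and $N(v)$ for the set of neighbours of $v$.
The first lemma holds all the combinatorics needed for Theorem~\ref{degree}.

\begin{lemma}\label{partition}
Let $G$ have maximum degree at most $d=d_1+\dots+d_m$, where each $d_i\in\{2,3\}$. Then $V(G)$ has a partition $V_1\cup\dots\cup V_m\cup W$, with empty parts allowed, such that for each $i$:
\begin{enumerate}
\item[(a)] $G[V_i]$ has maximum degree at most $d_i-1$;
\item[(b)] $W$ is independent, and each of its vertices has exactly $d_i$ neighbours in $V_i$;
\item[(c)] if $d_i=2$, no vertex of $V_i$ has three neighbours in $W$;
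\item[(d)] if $d_i=3$, any two vertices that lie on cycles of $G[V_i]$ and have a common neighbour in $W$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint sets $V_1,\dots,V_m$ of vertices that maximize
\[
\sum_{i=1}^m\Bigl(\bigl(d_i-\tfrac13\bigr)|V_i|-e(G[V_i])\Bigr),
\]
and let $W$ consist of the other vertices.
Moving a vertex with $j$ neighbours in $V_i$ from $W$ to $V_i$ adds $d_i-\frac13-j$ to the sum, and the reverse move subtracts this amount.
This gives (a), and shows that each $w\in W$ has at least $d_i$ neighbours in each $V_i$. As $w$ has at most $d$ neighbours in all, (b) follows.

If (c) fails at $v$, move $v$ to $W$, losing at most $\frac53$. Then move three of its neighbours from $W$ to $V_i$. They are pairwise non-adjacent and each has one neighbour left in $V_i$, so we gain $3\cdot\frac23>\frac53$.

If (d) fails, move the two non-adjacent vertices to $W$, losing $2\cdot\frac23$. Then move their common neighbour to $V_i$, gaining $\frac53>\frac43$.
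In both cases maximality is contradicted.
\end{proof}

The next lemma places a part with $d_i=3$. It asks nothing about the position of the cycles.

\begin{lemma}\label{two-sphere}
A graph of maximum degree at most $2$ has a realization on $\Sph^2$ and an ordering of its vertices, with the vertices on cycles first, that have the following property. A vertex that is not on a cycle is never in the affine hull of at most three points taken from $o$ and the earlier vertices.
\end{lemma}

\begin{proof}
By a \emph{flat} of a finite set $X\subset\R^3$ we mean the affine hull of at most three of its points.
Given a finite set $X\ni o$, we construct a path $x_1,x_2,\dots$ of any length on $\Sph^2$ such that, with $X_j=X\cup\{x_1,\dots,x_{j-1}\}$,
\begin{equation}\label{flats}
\text{$x_j$ lies in no flat of $X_j$, and the plane $x_j^\perp$ is not a flat of $X_j$.}
\end{equation}
On a great circle whose plane is not a flat of $X_j$, only finitely many points violate \eqref{flats}.
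We take $x_1$ on any such circle.
Since $x_j\notin x_j^\perp$, the plane $x_j^\perp$ is not a flat of $X_{j+1}$ either, so we can take $x_{j+1}$ on $x_j^\perp\cap\Sph^2$.

To realize a cycle of length $n+1$, construct a path $x_1,\dots,x_n$ with $X=\{o\}$. By \eqref{flats} it contains no antipodal pair. Hence, of two antipodal points of $\Sph^2$ orthogonal to $x_1$ and $x_n$, one is free to close the cycle.
Realize all the cycles of the graph in this way and rotate them so that they are disjoint.
Then add the path components one at a time, with $X$ consisting of $o$ and all the vertices placed so far.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{degree sphere}]
We describe the construction for any $G$ of maximum degree at most $d$, where $d\geq2$.
Write $d=d_1+\dots+d_m$ with $d_1=\dots=d_{m-1}=2$ and $d_m\in\{2,3\}$, and take the partition from Lemma~\ref{partition}.
Split $\R^d$ into mutually orthogonal subspaces $E_i$ of dimensions $d_i$, and realize $G[V_i]$ on $E_i\cap\Sph^{d-1}$ as follows.
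If $d_i=2$, its components are vertices and edges, which we put on the circle with no antipodal pair. If $d_i=3$, we use Lemma~\ref{two-sphere}.
Vertices from different parts are orthogonal, so this realizes $G-W$ on $\Sph^{d-1}$, without antipodal pairs if $d$ is even.
If $G$ has no vertex of degree $d$, then $W$ is empty by (b).
\end{proof}

The vertices of $W$ will be placed by the following computation.

\begin{lemma}\label{apex}
To each affine hyperplane $P\not\ni o$ of $\R^d$ one can assign two points outside $\Sph^{d-1}$, its \emph{apexes}, at distance $1$ from every point of $P\cap\Sph^{d-1}$, so that different hyperplanes have no apex in common.
\end{lemma}

\begin{proof}
Write $P=\{y:\langle u,y\rangle=1\}$. For $y\in P\cap\Sph^{d-1}$ we have $|tu-y|^2=t^2|u|^2-2t+\frac12$. This equals $1$ for two non-zero real values of $t$, and we let the apexes be the corresponding points $x=tu$.
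Then $|x|^2-\frac12=2t\neq0$. So $x\notin\Sph^{d-1}$, and $x$ determines $t$, hence $u$, hence $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
The case $d=1$ is clear, and components can be translated apart, so let $d\geq2$ and let $G$ be connected.
Realize $G-W$ on $\Sph^{d-1}$ as in the proof of Proposition~\ref{degree sphere}.

For $w\in W$, each set $N(w)\cap V_i$ is linearly independent.
If $d_i=2$, this is because there are no antipodal pairs.
If $d_i=3$, the members of this set that lie on cycles of $G[V_i]$ are pairwise orthogonal by (d), and every other member is outside the linear span of the earlier ones by Lemma~\ref{two-sphere}.
Thus $N(w)$ is a basis of $\R^d$, and its affine hull $P_w$ is a hyperplane that misses $o$.
We put $w$ at an apex of $P_w$.
By Lemma~\ref{apex} this can be done injectively, unless three vertices $w_1,w_2,w_3\in W$ have the same hyperplane $P$. Suppose that they do.

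If $d\neq3$, then $d_1=2$. As $P$ meets the circle $E_1\cap\Sph^{d-1}$ in at most two points, $w_1,w_2,w_3$ have the same two neighbours in $V_1$, contrary to (c).

If $d=3$, the set $N=N(w_1)\cup N(w_2)\cup N(w_3)$ has at least four points, as $G$ contains no $K_{3,3}$. They all lie on the circle $P\cap\Sph^2$, so the last of them is in the affine hull of three earlier ones.
By Lemma~\ref{two-sphere}, this vertex, and hence every vertex of $N$, lies on a cycle of $G[V_1]$.
By (d), $w_1$ and its neighbours form a $K_4$. This is a component of $G$ that misses $w_2$, contrary to connectivity.
\end{proof}

\section{Number of edges}

The Tutte--Berge formula \cite{Tut47,Ber58} states that the size of a largest matching in a graph $F$ is
\[
\min_{S\subseteq V(F)}\Bigl(|S|+\sum_C\floor{|C|/2}\Bigr),
\]
where $C$ runs over the vertex sets of the components of $F-S$.
The bound in the next lemma is a special case of a theorem of Chv\'atal and Hanson \cite{CH76}; see also \cite{BK09}. We include the proof, which also gives what we need about equality.

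\begin{lemma}\label{matching}
Let $k\geq2$, and let $F$ have maximum degree at most $k$ and no matching of size $k$. Then $e(F)\leq k(k-1)+\floor{k/2}$.
If equality holds, there is a vertex set $C$ of odd size $|C|>k$ with $e(F[C])=\floor{k|C|/2}$.
\end{lemma}

\begin{proof}
Choose $S$ with $|S|+\sum_C\floor{|C|/2}\leq k-1$.
At most $k|S|$ edges meet $S$.
A component $C$ of $F-S$ spans at most $k\floor{|C|/2}$ edges if $|C|$ is even or $|C|\leq k$.
Any other component has $\floor{|C|/2}\geq k/2$, so there is at most one such, and it spans at most $\floor{k|C|/2}=k\floor{|C|/2}+\floor{k/2}$ edges.
Adding up gives the bound. For equality, this last component must exist and attain its bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{edges sphere}]
A vertex with at most $d-2$ neighbours can be added to any realization on $\Sph^{d-1}$, since a whole great circle is orthogonal to these neighbours.
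So we may assume that our graph $G$ has minimum degree at least $d-1$.
Let it have $d+k$ vertices, where $k\geq0$. Its complement $F$ then has maximum degree at most $k$.

If $F$ has a matching of size $k$, then $V(G)$ splits into $k$ non-adjacent pairs and $d-k$ single vertices. We realize $G$ by giving each of these $d$ sets its own coordinate axis.
So assume that there is no such matching.

If $k\leq2$, then either $G=K_{d+1}$, or $k=2$ and the edges of $F$ lie in a star or a triangle. In each case $G$ contains $K_{d+1}$ or $K_{d+2}-K_3$. Thus $k\geq3$.
Also $k\leq5$, because
\[
(d-1)(d+k)\leq2e(G)\leq(d+3)(d+2)-14<(d-1)(d+6).
\]
Now compare the bound $e(F)\geq\binom{d+k}{2}-\binom{d+3}{2}+7$ with Lemma~\ref{matching}:
\[
\begin{array}{l|ccc}
 & k=3 & k=4 & k=5\\ \hline
\text{lower bound on } e(F) & 7 & d+10 & 2d+14\\
\text{upper bound on } e(F) & 7 & 14 & 22
\end{array}
\]
Since $d\geq4$, equality holds in Lemma~\ref{matching}. Let $C$ be the set that it provides, and put $t=|C|-k\geq1$.
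All degrees in $G[C]$ equal $t-1$, except that one of them equals $t$ if $k$ is odd.
It suffices to realize $G[C]$ on $\Sph^{t-1}$, as each of the other $d-t$ vertices can then have a new coordinate axis.

If $k$ is odd, then $t$ is even. Delete from $G[C]$ a neighbour $v$ of the vertex of degree $t$, and realize the rest on $\Sph^{t-1}$ without antipodal pairs, by Proposition~\ref{degree sphere}.
Two antipodal points are orthogonal to the $t-1$ neighbours of $v$, and one of them is free for $v$.

If $k=4$, the table gives $d=4$ and $e(F)=14$. If $t$ were $1$, the $8$-vertex graph $F$ would have a component $K_5$, and hence at most $10+3$ edges. So $t\geq2$, and Proposition~\ref{degree sphere} applies to $G[C]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edges}]
The second assertion is contained in Proposition~\ref{edges sphere}. So let $G$ have fewer than $\binom{d+2}{2}$ edges and contain $K_{d+1}$ or $K_{d+2}-K_3$. We choose a vertex $v$ whose neighbours form a clique.
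If $G$ contains a $K_{d+1}$, it has at most $d$ further edges, so some vertex $v$ of this clique has degree $d$.
Otherwise the three vertices of degree $d-1$ in the $K_{d+2}-K_3$ are independent in $G$. There are at most two further edges, so one of the three, $v$, has degree $d-1$ in $G$.

In both cases $e(G-v)\leq\binom{d+2}{2}-d$, so $G-v$ has too few edges to contain $K_{d+2}-K_3$.
If it contains no $K_{d+1}$ either, realize it on $\Sph^{d-1}$ by Proposition~\ref{edges sphere}.
The neighbours of $v$ are pairwise orthogonal, so they lie in a hyperplane that misses $o$, and we put $v$ at one of its apexes.

If $G-v$ does contain $K_{d+1}$, then $v$ has degree $d$ and $e(G-v)\leq\binom{d+1}{2}$.
Apart from isolated vertices, $G$ is then $K_{d+2}$ minus an edge. This graph is realized by $d$ pairwise orthogonal points of $\Sph^{d-1}$ and the two apexes of their affine hull.
\end{proof}

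To see that Proposition~\ref{edges sphere} is sharp, delete the edges of two disjoint triangles from $K_{d+3}$.
The resulting graph has $\binom{d+3}{2}-6$ edges. It contains no $K_d$, hence neither of the two excluded graphs.
In a realization on $\Sph^{d-1}$, the two triples and the other $d-3$ vertices would span mutually orthogonal subspaces of total dimension at least $2+2+(d-3)>d$, which is impossible.

\section{Additional questions}

The proof of Theorem~\ref{degree} leaves $\Sph^{d-1}$ only to place the set $W$. It has to, because each vertex of $W$ has $d$ linearly independent neighbours.
The method therefore does not settle the following question from \cite{FKS20}.

\begin{problem}
Let $d>3$. Is $K_{d+1}$ the only connected graph of maximum degree $d$ with no realization on $\Sph^{d-1}$?
\end{problem}

\end{document}
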